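\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{exam}{Example}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\F}{\mathbb F}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\Box$\par\medskip}

\begin{document}
\allowdisplaybreaks

\title{An Approximate Max-Flow Min-Cut Theorem\\ for Networks of Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secret communication from one source to one sink over an arbitrary directed network of degraded wiretap channels. Every node may generate randomness, and the location of the eavesdropper is unknown. Finding the exact capacity is as hard as multiple-unicast network coding, even when a single noiseless link is tapped. We give a new cut-set bound and prove that, if the eavesdropper can tap any $r$ channels, it is within a factor $2r+1$ of the secrecy capacity, whatever the topology and the channels. The guarantee is met by separate channel coding and linear network coding, and the network code can be designed in polynomial time. For an arbitrary collection of wiretap sets of size at most $r$, the factor still depends only on $r$: it is $O(r^24^r)$ in general and $O(r^2)$ in two-way networks. We show with an example that for such collections a factor $\Omega(\sqrt{r/\log r})$ is unavoidable, even with nonlinear codes.
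\end{abstract}

\section{Introduction}

Wyner~\cite{wyner} determined the rate at which a secret can cross one degraded wiretap channel. For networks the answer is known only in special cases. Cai and Yeung~\cite{cy} found it for noiseless links of equal capacity, any $r$ of which may be tapped, when all randomness originates at the source. Mills et al.~\cite{mills} bounded it for erasure networks. Dikaliotis, Yao, Ho, Effros and Kliewer~\cite{dyhek} proposed a general approach based on network equivalence~\cite{kem}, in which each noisy channel is replaced by a confidential and a public bit pipe. They state that, for ``simultaneously maximizable'' channels, this preserves capacity when one link is tapped. When several links are tapped they show that it need not, and they give bounding networks with no guarantee on the distance between the bounds.

The noiseless problem to which this approach leads is itself unsolved. With unequal capacities or restricted wiretap sets it is NP-hard, and the cut-set bound is not achievable~\cite{chk}. With randomness at the relays it is as hard as multiple-unicast network coding, already for one tapped link~\cite{hhlk}. Relays can also send keys backward across a cut, so counting untapped forward links no longer gives an upper bound. Huang et al.~\cite{reverse} gave a bound that accounts for backward links, and asked for one that also measures the bottlenecks that limit their use. Connectivity decides whether the capacity is positive~\cite{jain}. To our knowledge, however, no bound was known to be within a factor independent of the network, even for noiseless links and $r=1$.

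This paper gives such a bound, directly for noisy channels. It divides the nodes into three parts instead of two. If any $r$ channels can be tapped, the bound $B$ and the unicast secrecy capacity $C$ satisfy
\[
B/(2r+1)\le C\le B .
\]
The network may have cycles and arbitrary capacities, and its channels need not be simultaneously maximizable. Thus nonlinear coding, joint channel and network coding, and knowledge of the eavesdropper's location together gain at most a factor $2r+1$ over a simple linear scheme. We extend the result, with a larger factor depending only on $r$, to the arbitrary adversarial sets of~\cite{dyhek}. We then show that in this generality, not knowing the eavesdropper's location can cost a factor polynomial in $r$. A constant gap of this kind was found in~\cite{chk}, and large gaps occur when relays are forbidden to randomize~\cite{ch}.

Our codes combine the additive scheme of Jain~\cite{jain} (see also~\cite{mns,ando}) with coset coding~\cite{ow}. Our converse tracks the conditional mutual information used in secret key agreement~\cite{maurer,ac}. The main work is to show that the two nearly meet. For this we adapt the augmentation method of fault-tolerant network design~\cite{asz,ahms,cj}. The objects we add are pairs of directed paths with a common origin. These are the ``treks'' of Sullivant, Talaska and Draisma~\cite{std}, whose doubled graph we also use.

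\section{Model and Preliminaries}

A network $\N$ is a finite directed multigraph $(\V,\E)$ without loops, with a source $s$ and a sink $t\ne s$. Each edge $e$ is a memoryless, physically degraded wiretap channel $p(y|x)p(z|y)$ with finite alphabets. Its tail chooses $X^{(e)}$, its head receives $Y^{(e)}$, and an eavesdropper who taps $e$ receives $Z^{(e)}$. Different channels are independent. The capacity and the secrecy capacity of $e$ are
\begin{align*}
C_e&=\max_{p(x)}I(X;Y),\\
S_e&=\max_{p(x)}\,[I(X;Y)-I(X;Z)]=\max_{p(x)}I(X;Y|Z).
\end{align*}
Edges with $C_e=0$ contribute nothing to our bound and are not used by our codes, so we ignore them.

The eavesdropper taps one member $E$ of a nonempty adversarial set $A$ of subsets of $\E$. Throughout, $r\ge1$ and $|E|\le r$ for all $E\in A$. We write $A_r$ for the collection of all sets of at most $r$ edges. An edge that cannot be tapped is modeled by making $Z^{(e)}$ constant. Hence $A_r$ also covers an eavesdropper who chooses $r$ edges from a given vulnerable subset.

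\begin{dfn}
In a solution of blocklength $n$ and rate $R$, the source holds a message $W$ that is uniform on $\lceil2^{nR}\rceil$ values. Each node $v$ holds an independent private random variable $T^{(v)}$ of any finite size. At each of $n$ time steps, every node computes its channel inputs from what it holds and what it has received earlier. The sink then estimates $W$. The rate $R$ is achievable if for every $\varepsilon>0$ some solution has error probability below $\varepsilon$ and satisfies $I(W;(Z^{(E)})^n)<n\varepsilon$ for all $E\in A$. The secrecy capacity $C(\N,A)$ is the supremum of the achievable rates.
\end{dfn}

An edge \emph{enters} a set of nodes if its head is in the set and its tail is not.

\begin{dfn}
A \emph{split cut} is a pair $(\LL,\RR)$ of disjoint node sets with $t\in\RR$ and $s\notin\RR$. Its value $\val_E(\LL,\RR)$ is a sum over the edges that enter $\LL$ or $\RR$. Such an edge $e$ counts $S_e$ if $e\in E$ and its tail is in $\LL\cup\RR$. It counts $C_e$ otherwise. The \emph{split-cut bound} is
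\[
B(\N,A)=\min_{E\in A}\ \min_{(\LL,\RR)}\val_E(\LL,\RR).
\]
\end{dfn}

Edges between $\LL$ and $\RR$ are counted in both directions. The remaining nodes form the third part. They are charged for what they send to $\LL\cup\RR$, but not for what they receive.

Our codes share time among subgraphs of the following kind.

\begin{dfn}
A \emph{plan} is a subgraph $\HH$ that contains $s$ and $t$ and in which every node has a directed path to $t$. Each of its edges is marked \emph{open} or, if $S_e>0$, possibly \emph{sealed}. The load $a_e(\HH)$ is $1/C_e$ if $e$ is open, $1/S_e$ if $e$ is sealed, and $0$ if $e\notin\HH$. A set $E$ \emph{exposes} the open edges of $\HH$ that belong to $E$. It \emph{breaks} $\HH$ if $s$ and $t$ are disconnected when the exposed edges are deleted and directions are ignored.
\end{dfn}

Let $\rho(\N,A)$ be the largest $\rho$ for which there are weights $w_\HH\ge0$ with
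\begin{align*}
\textstyle\sum_\HH w_\HH\, a_e(\HH)&\le1 &&(e\in\E),\\
\textstyle\sum_{\HH\text{ not broken by }E}w_\HH&\ge\rho &&(E\in A).
\end{align*}

\begin{theorem}\label{thm:code}
$C(\N,A)\ge\rho(\N,A)$. Every rate below $\rho(\N,A)$ is achieved by a linear network code on top of point-to-point channel codes, with $I(W;(Z^{(E)})^n)\to0$ for all $E\in A$.
\end{theorem}

\begin{pf}
We first send one symbol $u$, from a finite field $\F$ of characteristic two, over one plan. Fix a spanning tree of the plan directed toward $t$. Each non-tree edge carries a fresh uniform symbol chosen by its tail. Then, starting from the leaves, each node $v\ne t$ sends on its tree edge the sum of the symbols on its other incident edges, plus $u$ if $v=s$.

The symbols incident to a node now sum to $u$ at $s$ and to $0$ at each relay. They therefore sum to $u$ at $t$, which decodes. Given $u$, the vector of edge symbols is uniform on the solutions of these equations. If $E$ does not break the plan, some undirected $s$--$t$ path has no exposed edge. Adding $u+u'$ along it maps the solutions for $u$ bijectively to those for $u'$ and fixes the exposed symbols. So the law of the exposed symbols does not depend on $u$.

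Now let $0<R<\rho(\N,A)$. Rounding the weights down gives $\delta>0$, an integer $m$ with $m\delta>R$, and plans $\HH_1,\dots,\HH_N$, not necessarily distinct, such that $\delta\sum_ia_e(\HH_i)<1$ for all $e$ and each $E\in A$ leaves at least $m$ of the plans unbroken. Take $|\F|=2^{\lfloor n\delta\rfloor}\ge N$ and an $m\times N$ Vandermonde matrix $\Gamma$ over $\F$ with distinct evaluation points. Given $W\in\F^m$, the source draws $u\in\F^N$ uniformly subject to $\Gamma u=W$. It sends $u_i$ over $\HH_i$, and all plans use independent randomness. Any $m$ columns of $\Gamma$ are independent, so any $N-m$ coordinates of $u$ are independent of $W$. Hence the collection $O$ of all exposed symbols is independent of $W$.

Each edge symbol is a linear function of a uniform vector. It is therefore either uniform or identically zero, and in the latter case it is not sent. Give the symbol of $\HH_i$ on $e$ a segment of $\lceil(1+\eta)n\delta a_e(\HH_i)\rceil$ uses of $e$. For small $\eta>0$ and large $n$ the segments fit into $n$ uses, and unused positions carry a fixed letter. On an open edge the rate is below $C_e$, and we use a channel code with exponentially small error probability. On a sealed edge the rate is below $S_e$. There we use a wiretap code whose error probability and leakage, for a uniform message, are both exponentially small~\cite{csiszar,hayashi}.

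Suppose first that every node is handed the correct incoming symbols. Given all symbols, the eavesdropper's outputs on different segments are independent, and each depends only on its own symbol. Her outputs on open segments can be simulated from $O$. Her information about $W$ is therefore at most $I(W;O)=0$ plus the sum of the leakages of the sealed segments, which tends to zero. The actual system agrees with this one except with exponentially small probability. By Fano's inequality, this changes her information by $o(1)$.

Finally, each plan finishes within $|\V|$ rounds of $n$ channel uses. We start an independent copy of the scheme in each of $b$ consecutive rounds. Each segment is then needed at most once per round, and the rate is multiplied by $b/(b+|\V|)$. Take $b$ large and let $n\to\infty$.
\end{pf}

We will use the dual of the linear program for $\rho$. Given prices $\lambda_e>0$, put
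\[
\Lambda=\sum_e\lambda_e,\qquad \ell_e=\frac{\lambda_e}{C_e},\qquad
\cost(\HH)=\sum_e\lambda_ea_e(\HH).
\]
By duality, $\rho(\N,A)$ is the infimum of $\Lambda$ over all prices and all probability distributions $\pi$ on $A$ such that
\begin{equation}\label{eq:dual}
\cost(\HH)\ge\pi\{E: E\text{ does not break }\HH\}
\end{equation}
for every plan $\HH$. To bound $\rho$ from below, it thus suffices to construct one cheap plan for each $(\lambda,\pi)$.

\section{Main Results}

Theorem~\ref{thm:upper} shows that split cuts bound the rate of every code.

\begin{theorem}\label{thm:upper}
For every network $\N$ and adversarial set $A$, $C(\N,A)\le B(\N,A)$.
\end{theorem}

\begin{pf}
Fix a solution, a set $E\in A$ and a split cut. List the channel uses in order of time, breaking ties arbitrarily. At any point in the list, let $P$ consist of $W$ and the private randomness and received outputs of the nodes of $\LL$. Let $Q$ consist of the private randomness and received outputs of the nodes of $\RR$. Let $G$ consist of the eavesdropper's outputs so far on the edges of $E$ that run between $\LL$ and $\RR$. Put $\Phi=I(P;Q|G)$, which is initially zero.

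Consider the next use $(X,Y,Z)$, of an edge $e$. Then $(P,Q,G)-X-(Y,Z)$ is a Markov chain. If the head of $e$ is outside $\LL\cup\RR$, nothing changes. Suppose that the head is in $\LL$; the case of $\RR$ is symmetric. If the tail is also in $\LL$, then $X$ is a function of $P$ and $\Phi$ is unchanged. If $e$ enters $\LL$ and $Z$ is not added to $G$, then $\Phi$ grows by
\[
I(Y;Q|P,G)\le I(Y;X,P,Q,G)\le C_e .
\]
In the remaining case $e\in E$ and $X$ is a function of $Q$. The new value of $\Phi$ is
\begin{align*}
&I(P;Q|G,Z)+I(Y;Q|P,G,Z)\\
&\qquad\le I(P;Q,Z|G)+I(Y;X,P,Q,G|Z)\\
&\qquad=I(P;Q|G)+I(X;Y|Z)\le\Phi+S_e .
\end{align*}
At the end of the list, therefore, $\Phi\le n\val_E(\LL,\RR)$. Now
\[
H(W)\le I(W;G)+I(W;Q|G)+H(W|Q).
\]
The first term is at most $n\varepsilon$ and the second at most $\Phi$. Apply Fano's inequality to the third and let $\varepsilon\to0$.
\end{pf}

Theorem~\ref{thm:threshold} shows that this bound is tight to within a factor that does not depend on the network.

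\begin{theorem}\label{thm:threshold}
For every network $\N$ and every $r$,
\[
\frac{B(\N,A_r)}{2r+1}\le\rho(\N,A_r)\le C(\N,A_r)\le B(\N,A_r).
\]
Given the numbers $C_e,S_e$ and $0<\eta<1/2$, plans and weights of value at least $(1-2\eta)B(\N,A_r)/(2r+1)$ can be found with $O(r\eta^{-2}|\E|\log(2|\E|))$ shortest path computations.
\end{theorem}

\begin{pf}
Write $B=B(\N,A_r)$ and assume $B>0$. We show that for any prices there is a plan that no $E\in A_r$ breaks, with
\begin{equation}\label{eq:cheap}
\cost(\HH)\le(2r+1)\Lambda/B .
\end{equation}
With~\eqref{eq:dual} and Theorems~\ref{thm:code} and~\ref{thm:upper}, this gives the stated inequalities.

\emph{The first path.} Give each edge the length $\ell_e$, and let $D$ be the directed distance from $s$ to $t$. For $0\le\theta<D$, take $\LL=\emptyset$ and let $\RR$ be the set of nodes at distance more than $\theta$ from $s$. This split cut has value at least $B$. Edge $e$ enters $\RR$ for a set of $\theta$ of measure at most $\ell_e$. Integrating over $\theta$ gives $BD\le\Lambda$. So a shortest path, with all edges open, is a plan of cost at most $\Lambda/B$.

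\emph{Augmentation.} Suppose that a plan $\HH$ supports an integer $s$--$t$ flow of value $j$, where $1\le j\le r$. The flow may use edges in either direction, with at most one unit on each open edge and no limit on sealed edges. We raise the value to $j+1$ at an extra cost of at most $2\Lambda/B$.

Build an auxiliary directed graph. A node $v\notin\HH$ gives two vertices $v^-,v^+$ and an arc $v^-\to v^+$ of length zero. A node $v\in\HH$ gives one vertex $v=v^-=v^+$. An edge $e\notin\HH$ from $u$ to $v$ gives arcs $u^+\to v^+$ and $v^-\to u^-$, each of length $\ell_e$. An edge $e\in\HH$ gives an arc in each direction. This arc has length zero unless $e$ is open and already carries a unit of flow in that direction. In that case it is a \emph{sealing arc} of length $\lambda_e/S_e$, omitted if $S_e=0$.

Let $\phi$ be the distance from $s$ in this graph. For $0\le\theta<\phi(t)$ put
\[
\LL=\{v:\phi(v^-)\le\theta\},\qquad \RR=\{v:\phi(v^+)>\theta\}.
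\]
Since $\phi(v^+)\le\phi(v^-)$, this is a split cut, and every node of $\HH$ is in $\LL\cup\RR$. An edge of $\HH$ joining $\LL$ and $\RR$ has no arc of length zero from its end in $\LL$ to its end in $\RR$. So it is open and carries one unit from $\LL$ to $\RR$. There are thus exactly $j$ such edges, and they form a set $E\in A_r$. In particular $\val_E(\LL,\RR)\ge B$.

Integrate this inequality over $\theta$. An edge of $\HH$ counts $S_e$, and if $S_e>0$ it does so on a set of measure at most $\lambda_e/S_e$. An edge $e\notin\HH$ from $u$ to $v$ counts $C_e$. It enters $\LL$ only when $\phi(v^-)\le\theta<\phi(u^-)$, and it enters $\RR$ only when $\phi(u^+)\le\theta<\phi(v^+)$. Each of these intervals has length at most $\ell_e$. Hence $B\phi(t)\le2\Lambda$.

Take a simple shortest path from $s$ to $t$ in the auxiliary graph. Add its new edges to $\HH$ as open edges, seal the edges whose sealing arcs it uses, and push one unit along it. The cost grows by at most $\phi(t)$. The flow remains feasible, since the two arcs of a new edge traverse it in opposite directions. The new subgraph is a plan. Indeed, after a new vertex $v^+$ the path follows edges forward until it meets the old plan. Before a new vertex $v^-$ it has followed edges backward since leaving the old plan. In both cases $v$ has a directed path to the old plan.

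After $r$ augmentations the flow has value $r+1$, so deleting $r$ open edges cannot disconnect $s$ from $t$. This proves~\eqref{eq:cheap}.

\emph{The algorithm.} We use multiplicative weights as in~\cite{gk}. Start with $z_e=0$ for all $e$. In each iteration set $\lambda_e=\exp(\eta z_e)$ and find a plan $\HH$ as above. Give it the additional weight $w=1/\max_ea_e(\HH)$, and add $wa_e(\HH)$ to each $z_e$. Stop once $z=\max_ez_e\ge\eta^{-2}\ln(2|\E|)$. Every iteration raises some $z_e$ by one, which bounds the number of iterations.

Put $\eta'=\exp(\eta)-1\le\eta+\eta^2$. By convexity and~\eqref{eq:cheap}, an iteration multiplies $\Lambda$ by at most $1+\eta'w(2r+1)/B$. If $w_{\rm tot}$ is the total weight assigned, then
\[
\eta z\le\ln|\E|+\eta'w_{\rm tot}(2r+1)/B .
\]
Dividing all weights by $z$ makes them feasible. Since $\ln|\E|\le\eta^2z$, their value $w_{\rm tot}/z$ is at least $(1-2\eta)B/(2r+1)$.
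\end{pf}

Example~\ref{ex:three} shows why the third part of a split cut is needed.

\begin{exam}\label{ex:three}
Take nodes $s,v,w,t$ and noiseless edges. The edges $(s,v)$, $(w,v)$ and $(w,t)$ have capacity $k\ge1$ and cannot be tapped. The edge $(s,t)$ has capacity $k$, the edge $(v,t)$ has capacity $1$, and the eavesdropper sees both in full. Rate $1$ is achievable: $w$ sends a key to $v$ and $t$, and $v$ uses it to encrypt the message. The split cut $(\{s\},\{w,t\})$ has value $1$, so the capacity is $1$. Counting only the untapped edges that leave $\{s,v\}$ would give $0$. On the other hand, every split cut with $\LL=\emptyset$ or $\LL\cup\RR=\V$ has value at least $k$.
\end{exam}

Intuitively, $v$ receives a key of rate $k$ but can use only as much of it as its own outgoing edge allows. The third part measures such bottlenecks.

\subsubsection*{Arbitrary adversarial sets}

The proof of Theorem~\ref{thm:threshold} used the fact that any $r$ edges may be tapped together. For a general $A$, the cuts produced by a shortest path computation need not correspond to members of $A$, and a different argument is required. Call a network \emph{two-way} if its edges come in oppositely directed pairs $e,\bar e$ with $C_e=C_{\bar e}$. No symmetry is required of $S_e$ or of $A$.

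\begin{theorem}\label{thm:general}
If every member of $A$ has at most $r$ edges, then
\[
\frac{B(\N,A)}{2^{14}\,r^2\,4^r}\le\rho(\N,A)\le C(\N,A)\le B(\N,A).
\]
For two-way networks the denominator can be replaced by $c\,r^2$, where $c$ is an absolute constant.
\end{theorem}

Write $B=B(\N,A)$ and assume $B>0$. Fix prices and a distribution $\pi$, and discard the sets with $\pi(E)=0$. In the two-way case we assume $\lambda_e=\lambda_{\bar e}$. Replacing both prices by their sum preserves~\eqref{eq:dual} and only doubles $\Lambda$. We will grow a plan until it is broken with probability at most $1/2$.

Let $\HH$ be the current plan, viewed as a connected undirected graph, and suppose that $E$ breaks it. Let $F_0$ be the component of $s$ after the exposed edges are deleted. Let $F^t_E$ be the component of $t$ after the nodes of $F_0$ are deleted from $\HH$, and let $F^s_E$ consist of all other nodes of $\HH$. We call $F^s_E$ and $F^t_E$ the \emph{sides} of $E$. Both are connected, because every component of $\HH-F_0$ is adjacent to $F_0$. Every edge of $\HH$ between the sides has an end in $F_0$ and is exposed, so there are at most $r$ such edges.

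Say that $E$ \emph{splits} a set of nodes of $\HH$ if $E$ breaks $\HH$ and the set meets both sides. Then
\[
d(a,b)=\pi\{E:E\text{ splits }\{a,b\}\}
\]
is a pseudometric on the nodes of $\HH$. Lemma~\ref{lem:ball} shows that its small balls are rarely split, however many nodes they contain. Put $K=(r+1)4^{r+1}$.

\begin{lemma}\label{lem:ball}
For every node $x_0$ of $\HH$ and every $\Delta\ge0$, the ball $\{x:d(x_0,x)\le\Delta\}$ is split with probability at most $8K\Delta$.
\end{lemma}

\begin{pf}
We use the bound on important cuts~\cite[Sec.~8.2]{cygan}, in the manner of the anti-isolation lemma of~\cite{pw}. Let $a\ne b$ be vertices of an undirected multigraph, and consider the vertex sets that contain $a$, avoid $b$, and have at most $k$ boundary edges. The bound provides at most $4^k$ such sets with the property that every connected such set is contained in one of them.

Let $p$ be the probability that $E$ splits the ball and $x_0\in F^t_E$. By the symmetry between the sides, it suffices to show $p\le4K\Delta$. Suppose not. For each $E$ in this event fix a node $x_E\in F^s_E$ of the ball. Draw $E_1,\dots,E_{2K+1}$ independently from $\pi$ conditioned on the event. For $i\ne j$,
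\[
\Pr\{x_{E_j}\in F^s_{E_i}\}\le\Delta/p<1/(4K).
\]
Call $i$ good if $F^s_{E_i}$ contains no $x_{E_j}$ with $j\ne i$. Each $i$ is good with probability at least $1/2$, so some outcome has more than $K$ good indices. Their nodes $x_{E_i}$ are distinct.

Join each of these nodes to a new vertex $b$. For good $i$, the set $F^s_{E_i}$ is connected, contains $s$, and now has at most $r+1$ boundary edges. So the good nodes are covered by at most $4^{r+1}$ sets that avoid $b$ and have at most $r+1$ boundary edges. Each such set contains at most $r+1$ neighbors of $b$. There are therefore at most $K$ good nodes, a contradiction.
\end{pf}

Call an edge of the network \emph{inner} if both of its ends are in $\HH$, and \emph{outer} otherwise. Let $D(u,v)$ be the directed distance from $u$ to $v$ along outer edges, with lengths $\ell_e$. We allow three \emph{moves}, each with two ends $a,b$ in $\HH$.
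\begin{enumerate}
\item Add an inner edge $e\notin\HH$ with ends $a,b$, at price $\ell_e$.
\item Seal an open edge $e$ with ends $a,b$ and $S_e>0$, at price $\lambda_e/S_e$.
\item For some node $v$, add shortest outer paths from $v$ to $a$ and from $v$ to $b$, at price $D(v,a)+D(v,b)$.
\end{enumerate}
New edges are open. Each move yields a plan and raises the cost by at most its price.

\begin{lemma}\label{lem:move}
Suppose that $\HH$ is broken with probability more than $1/2$. Then some move has $d(a,b)>0$ and price at most $\alpha\,d(a,b)$, where $\alpha=2\gamma\Lambda/B$. Here $\gamma=192K$ in general, and $\gamma=c_1r$ in two-way networks, for an absolute constant $c_1\ge1$.
\end{lemma}

\begin{pf}
Suppose not. Then every move has price at least $\alpha d(a,b)$. In particular, for all nodes $v$ and all $a,b\in\HH$,
\begin{equation}\label{eq:trek}
D(v,a)+D(v,b)\ge\alpha\,d(a,b).
\end{equation}
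For each $E$ that breaks $\HH$ we will construct a random split cut with $F^s_E\subseteq\LL$ and $F^t_E\subseteq\RR$, such that every outer edge $e$ satisfies
\begin{equation}\label{eq:goal}
\sum_{E\text{ breaks }\HH}\pi(E)\Pr\{e\text{ enters }\LL\text{ or }\RR\}\le\frac{\gamma\ell_e}{\alpha}.
\end{equation}

This gives a contradiction as follows. An inner edge $e$ with ends $a,b$ is counted only when $E$ splits $\{a,b\}$. If $e\in\HH$, it is then exposed and counts $S_e$. Otherwise it counts at most $C_e$. By the prices of the first two moves, it contributes at most $\lambda_e/\alpha$ to the $\pi$-weighted sum of the expected cut values. By~\eqref{eq:goal}, an outer edge contributes at most $\gamma\lambda_e/\alpha$. Every cut has value at least $B$, so $B/2<\gamma\Lambda/\alpha=B/2$.

\emph{General networks.} Fix $E$. For $x\in\HH$ let $\mu(x)\ge\pi(E)>0$ be the $d$-distance from $x$ to the opposite side. Draw $\theta$ uniformly from $[1/8,1/4]$ and put
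\[
\LL=\{v: D(v,x)\le\theta\alpha\mu(x)\text{ for some }x\in F^s_E\}.
\]
Define $\RR$ in the same way from $F^t_E$. The two sets contain their respective sides. They are disjoint by~\eqref{eq:trek}, since $\mu(x),\mu(x')\le d(x,x')$ for $x,x'$ on opposite sides.

Let $e$ be an outer edge from $u$ to $v$. Let $x_0\in\HH$ minimize $D(v,x_0)$, and call the minimum $h$. Neither depends on $E$. If $h=\infty$, then $e$ never enters $\LL$ or $\RR$. Otherwise, suppose that for a given $E$ the edge enters $\LL$ for some $\theta$. Let $x\in F^s_E$ minimize $D(v,x)/\mu(x)$. Then
\begin{equation}\label{eq:scale}
h\le D(v,x)\le\alpha\mu(x)/4 .
\end{equation}
By~\eqref{eq:trek}, $d(x_0,x)\le\mu(x)/2$, and so $x_0\in F^s_E$. Since $u\notin\LL$ for that $\theta$,
\[
h+\ell_e\ge D(u,x_0)>\alpha\mu(x_0)/8 .
\]
Thus $E$ splits the ball of radius $8(h+\ell_e)/\alpha$ around $x_0$.

Moreover, $e$ enters $\LL$ only when
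\[
D(v,x)\le\theta\alpha\mu(x)<D(v,x)+\ell_e .
\]
By~\eqref{eq:scale}, this has probability at most $\min\{1,2\ell_e/h\}\le3\ell_e/(h+\ell_e)$. The same statements hold for $\RR$, and for a given $E$ the edge can enter only the set on the side of $x_0$. By Lemma~\ref{lem:ball}, the left side of~\eqref{eq:goal} is at most
\[
8K\cdot\frac{8(h+\ell_e)}{\alpha}\cdot\frac{3\ell_e}{h+\ell_e}=\frac{192K\ell_e}{\alpha}.
\]

\emph{Two-way networks.} We use the following theorem of Lee and Naor~\cite{ln}. Let $X$ be a subset of a finite metric space, and suppose that every ball of $X$ is covered by $\nu\ge2$ balls of $X$ of half the radius. Then every Lipschitz map from $X$ to a Banach space extends to the whole space, with its Lipschitz constant multiplied by $O(\log\nu)$.

The pseudometric $d$ has this property with $\nu=32rK$. To see this, take $N\ge2$ nodes in a ball of radius $\Delta>0$ at pairwise distances above $\Delta/2$. Order them cyclically along a closed walk that traverses each edge of a spanning tree of $\HH$ twice. A set $E$ splits at most $2r$ consecutive pairs, and it splits none unless it splits the ball. Lemma~\ref{lem:ball} gives $N\Delta/2\le2r\cdot8K\Delta$, so $N\le32rK$. A maximal such set of nodes provides the cover.

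We may assume that the network is connected. Give $\V$ the shortest path metric generated by the outer edges, with their symmetric lengths $\ell_e$, and by links of length $\alpha d(a,b)$ between all pairs of nodes of $\HH$. Identify nodes at distance zero. By~\eqref{eq:trek} with $v=a$, this metric equals $\alpha d$ on $\HH$.

For $x\in\HH$ and $E$ breaking $\HH$, let $\chi_E(x)$ be the indicator of $x\in F^t_E$. The map $x\mapsto(\chi_E(x))_E$ is $(1/\alpha)$-Lipschitz for the norm $\sum_E\pi(E)|\chi_E|$. Since $\log\nu=O(r)$, it has a $(c_1r/\alpha)$-Lipschitz extension to $\V$. Draw $\theta$ uniformly from $(0,1)$, and put $\LL=\{v:\chi_E(v)\le\theta\}$ and $\RR=\V\setminus\LL$. An edge with ends $u,v$ crosses this cut with probability at most $|\chi_E(u)-\chi_E(v)|$. This gives~\eqref{eq:goal}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:general}]
Start with a shortest path. As in the proof of Theorem~\ref{thm:threshold} it costs at most $\Lambda/B$, because the value of a split cut with $\LL=\emptyset$ does not depend on $E$. Apply Lemma~\ref{lem:move} for as long as the plan is broken with probability more than $1/2$. Each such move adds or seals an edge, so the process ends.

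To bound the total price, let $\psi_E$ be the number of components of $\HH$ after the exposed edges are deleted, plus twice the number of edges of $E$ outside $\HH$. Initially $\psi_E\le2r+1$, and always $\psi_E\ge1$. Add the edges of a move one at a time, so that each has an end already present. A new edge of $E$ creates at most one component, and so lowers $\psi_E$ by at least one. Adding any other edge, or sealing an edge, does not raise $\psi_E$. If $E$ splits the ends of the move and no edge of $E$ is added, then the move joins two components.

Each move therefore lowers $\sum_E\pi(E)\psi_E$ by at least its value of $d(a,b)$. These values sum to at most $2r$, so the final plan costs at most $(1+4r\gamma)\Lambda/B$. If $(\lambda,\pi)$ satisfies~\eqref{eq:dual}, this cost is at least $1/2$. Hence $\Lambda\ge B/(2+8r\gamma)$. In general
\[
2+8r\gamma=2+6144\,r(r+1)4^r\le2^{14}r^24^r ,
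\]
and in two-way networks $2+8r\gamma=O(r^2)$. Theorems~\ref{thm:code} and~\ref{thm:upper} give the remaining inequalities.
\end{pf}

The bound $B$ depends on the channels only through the pairs $(C_e,S_e)$, and $B(\N,A)=\min_{E\in A}B(\N,\{E\})$. We obtain an approximate form of network equivalence that holds for eavesdroppers on several links.

\begin{corollary}\label{cor}
Let $\kappa$ be the factor that Theorem~\ref{thm:threshold} or Theorem~\ref{thm:general} gives for $(\N,A)$.
\begin{enumerate}
\item Separate channel coding and linear network coding achieve every rate below $C(\N,A)/\kappa$.
\item Replacing any number of channels by others with the same pairs $(C_e,S_e)$ changes the secrecy capacity by a factor of at most $\kappa$.
\item $C(\N,A)\ge\kappa^{-1}\min_{E\in A}C(\N,\{E\})$.
\end{enumerate}
\end{corollary}

\subsubsection*{The dependence on $r$}

Theorem~\ref{thm:gap} shows that the factor for general networks and adversarial sets must grow polynomially with $r$. The same is true for any other upper bound that considers one wiretap set at a time.

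\begin{theorem}\label{thm:gap}
For every $k=2^q$ with $q\ge1$, there are an acyclic noiseless network $\N$ and an adversarial set $A$, whose members have $r=kq+1$ edges, such that
\[
B(\N,A)\ge\min_{E\in A}C(\N,\{E\})\ge k,\qquad C(\N,A)\le2\sqrt k .
\]
Thus $B(\N,A)/C(\N,A)=\Omega(\sqrt{r/\log r})$.
\end{theorem}

\begin{pf}
Indices are taken modulo $k$. The network has nodes $s,t,w_1,\dots,w_k$. For each $i$ it also has a complete binary tree of depth $q$, directed away from its root $u_i$. The trees have separate internal nodes, and each has $w_1,\dots,w_k$ as its leaves. There are further edges $(u_i,s)$ and $(w_j,t)$. All these edges carry one bit per use. A last edge $(s,t)$ carries $k$ bits per use. On every edge $Z=Y=X$.

For each shift $\sigma$, the set $E_\sigma$ contains $(s,t)$ and, in each tree $i$, the $q$ edges that branch off the path from $u_i$ to $w_{i+\sigma}$. Let $A$ consist of these $k$ sets. If $\sigma$ is known, each $u_i$ sends a key to $s$ and, along its untapped path, to $t$. This achieves rate $k$, and Theorem~\ref{thm:upper} gives the claim about $B$.

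Now fix a solution for $A$. Let $X_i$, $Y_j$ and $J$ be the sequences sent on $(u_i,s)$, $(w_j,t)$ and $(s,t)$. Let $M_{ij}$ be the sequence that tree $i$ delivers to $w_j$. The rows $(X_i,M_{i1},\dots,M_{ik})$ are independent. The sequence $Y_j$ is a function of column $j$ of $M$ and of $T^{(w_j)}$, and $J$ is a function of $(W,X,T^{(s)})$. A subscript $-i$ denotes all coordinates but the $i$th.

Fix $\sigma$ and a set $\Theta$ of rows, and put
\begin{align*}
G&=(M_{ij}:i\notin\Theta,\ j\ne i+\sigma),\\
U&=(U_i:i\notin\Theta),\qquad U_i=M_{i,i+\sigma}.
\end{align*}
The variable $G$ is a function of the signals on $E_\sigma$ and of the randomness of the internal tree nodes below the tapped edges. That randomness is independent of $W$ and those signals, taken together. Hence $I(W;J,G)\le n\varepsilon$, and
\begin{equation}\label{eq:fano}
H(W)\le n\varepsilon+I(W;Y|J,G)+H(W|J,Y).
\end{equation}
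The pair $(W,T^{(s)})$ is independent of $(X,Y,G)$. Also, $Y$ is independent of $(X_i)_{i\notin\Theta}$ given $(G,U)$, and the $U_i$ are independent given $G$. These three facts give, in turn,
\begin{align*}
I(W;Y|J,G)&\le I(X;Y|G)\\
&\le n|\Theta|+I(U;Y|G)\\
&\le n|\Theta|+\sum_{i\notin\Theta}I(U_i;Y|G,U_{-i}).
\end{align*}

Define
\[
g_j(\Theta)=H\big(Y_j\,\big|\,Y_{-j},(M_{i1},\dots,M_{ik})_{i\notin\Theta}\big).
\]
Let $i\notin\Theta$ and $j=i+\sigma$. Given $(G,U_{-i})$, the variable $Y_{-j}$ depends only on the rows in $\Theta$ and the randomness of the leaves, so it is independent of $U_i$. Therefore
\begin{align*}
I(U_i;Y|G,U_{-i})&=I(U_i;Y_j|Y_{-j},G,U_{-i})\\
&\le g_j(\Theta\cup\{i\})-g_j(\Theta).
\end{align*}
Put $g=\frac1k\sum_jg_j$, which takes values in $[0,n]$. Averaged over $\sigma$, the middle term of~\eqref{eq:fano} is at most
\begin{equation}\label{eq:pin}
n|\Theta|+\sum_{i\notin\Theta}\big[g(\Theta\cup\{i\})-g(\Theta)\big].
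\end{equation}

We choose $\Theta$ greedily, as in wringing arguments~\cite{ahlswede}. Starting from the empty set, add a row whenever doing so raises $g$ by more than $n/\sqrt k$. This stops with $|\Theta|\le\sqrt k$, and then~\eqref{eq:pin} is at most $2n\sqrt k$. Applying Fano's inequality in~\eqref{eq:fano} and letting $\varepsilon\to0$ gives $C(\N,A)\le2\sqrt k$.
\end{pf}

For arbitrary adversarial sets, the worst ratio of $B$ to $C$ thus lies between $\Omega(\sqrt{r/\log r})$ and $O(r^24^r)$. We do not know its true order, or whether the factor $2r+1$ for $A_r$ can be improved. All our results concern one source and one sink.

\end{document}
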